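\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\QED{\hfill $\square$}
\newcommand\step[1]{\medskip\noindent{\bf #1}\quad}
\numberwithin{equation}{section}

\begin{document}
\title[Global classical solutions for hydrogen storage]{Global classical solutions for hydrogen storage\\[0.1cm] with a heat-conducting ideal gas}
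\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of hydrogen, described as an ideal gas, through a porous metal hydride bed. The energy balance is kept in its exact form, with pressure work, transport of enthalpy and heating by friction. Density and temperature then solve a cross-diffusion system with a full diffusion matrix, coupled to the sorption kinetics. For systems of this type the global theory has been confined to weak solutions or small data. We prove that a unique global classical solution exists for smooth positive data of any size, in every space dimension, under an explicit condition on the ratio of the diffusivities of heat and gas. The proof uses two Riemann invariants of the diffusion matrix. They confine the solution to a compact set of states, and one of them also rules out singularities. Convergence to equilibrium and a continuation criterion are given as complementary results.
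\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Omega\subset\RR^N$, $N\ge1$, be a bounded connected open set with smooth boundary $\Gamma$. This paper is about the system
\begin{eqnarray}
&\partial_t u-\dive\big(m(\theta)\nabla p\big)=-\partial_t\chi,&\label{1}\\
&\partial_t e-\dive\big(\kappa(\theta)\nabla\theta+c_p\,\theta\, m(\theta)\nabla p\big)=\ell\,\partial_t\chi,&\label{2}\\
&p=u\theta,\qquad e=(c_s+c_vu)\theta,&\label{3}\\
&\partial_t\chi=f(u,\theta,\chi)&\label{4}
\end{eqnarray}
in $\Omega\times(0,\infty)$, with the boundary conditions
\begin{equation}
\partial_n\theta=\partial_np=0\quad\hbox{on }\Gamma\times(0,\infty)\label{5}
\end{equation}
and the initial conditions
\begin{equation}
u(\cdot,0)=u_0,\quad\theta(\cdot,0)=\theta_0,\quad\chi(\cdot,0)=\chi_0\quad\hbox{in }\Omega.\label{6}
\end{equation}
It describes a closed, insulated vessel filled with a porous metal which absorbs hydrogen. Here $u$ and $p$ are the density and pressure of the gas, $\theta$ is the absolute temperature, and $\chi\in[0,1]$ is the fraction of metal converted to hydride. The constants $c_s$ and $c_v$ are the heat capacities of the solid and of the gas, $c_p=c_v+1$, and $\ell$ is the heat of reaction. The functions $m$ and $\kappa$ are the mobility of the gas and the heat conductivity.

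Equations \eqref{1} and \eqref{2} express the conservation of total hydrogen $u+\chi$ and of total energy $e-\ell\chi$. In terms of the velocity $\mathbf v=-m\nabla p/u$, the energy balance reads
\begin{equation}
(c_s+c_vu)\partial_t\theta+c_vu\,\mathbf v\cdot\nabla\theta-\dive(\kappa\nabla\theta)
=-p\dive\mathbf v+\frac um|\mathbf v|^2+(\ell+c_v\theta)\partial_t\chi .\label{heat}
\end{equation}
Thus it contains the work of the pressure and a quadratic dissipation term. A standard choice in \eqref{4} (cf.~\cite{JBN}) is
\begin{equation}
f=k_a\exp\Big(\!-\frac{E_a}\theta\Big)(1-\chi)\Big(\log\frac p{p_{eq}(\theta)}\Big)^{\!+}
-k_d\exp\Big(\!-\frac{E_d}\theta\Big)\chi\Big(1-\frac p{p_{eq}(\theta)}\Big)^{\!+}\label{kin}
\end{equation}
with positive constants. The plateau pressure $p_{eq}$ is given by Van 't Hoff's law $p_*\exp(-\ell/\theta)$, or by its thermodynamically exact form
\begin{equation}
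p_{eq}(\theta)=p_*\,\theta^{c_p}\exp(-\ell/\theta).\label{peq}
\end{equation}

A phase transition model for hydrogen storage was proposed by Bonetti, Fr\'emond and Lexcellent \cite{bfl} and studied further in \cite{chio}; see also \cite{RT} for diffusion of hydrogen inside the metal. Our starting point is the paper of Bonetti, Colli and Lauren\c cot \cite{BCL}, who kept the dissipation due to the phase change in the energy balance and obtained global weak solutions. In that model the gas obeys $\partial_tu=\Delta p$ with $p=u(1+\chi)$. The pressure law does not contain the temperature, the gas carries no energy, and the temperature acts on the phase through a bounded function. The first two simplifications make the principal part of the system triangular. Once the gas is given its own thermodynamics, as in \eqref{2}--\eqref{3}, second derivatives of $u$ and $\theta$ appear in both equations. Neither unknown satisfies a maximum principle. Nor would bounds alone be enough, since bounded solutions of quasilinear parabolic systems may develop singularities \cite{SJ}.

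These difficulties are already present without sorption, and we recall what is known in that case. Lai, Liu and Tarfulea \cite{LLT} considered \eqref{1}--\eqref{3} with $m$ constant and $c_s=0$. For $\kappa$ proportional to $u\theta$ they found two auxiliary variables which satisfy one-sided maximum principles. These bound the density of a smooth solution, but allow its temperature to vanish or blow up in a vacuum. Global strong solutions near a constant state are constructed in \cite{HLT}. For large data, global weak solutions of related energy-transport systems were obtained by Zamponi and J\"ungel \cite{ZJ} and, with the heat capacity of a solid background, by Favre, J\"ungel, Schmeiser and Zamponi \cite{FJSZ}. For a class of cross-diffusion systems with an entropy, bounded solutions are partially regular \cite{BRZ}. Global regularity has recently been reached in the neighbouring setting of Maxwell--Stefan diffusion \cite{Bothe1,Bothe2}. We know of no such result for the flow of a heat-conducting gas through a porous medium with large data in two or more dimensions.

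We prove that \eqref{1}--\eqref{6} has a unique global classical solution, for data of any size and for every $N$. The main hypothesis concerns the Lewis number, the ratio of the diffusivity of heat to that of the gas. It must be nondecreasing in $\theta$ and cross the interval $[1/2,9/4]$ at a definite rate. This covers the flux law $m=1$ of \cite{BCL} with $\kappa=\kappa_1\theta^3$, and further examples are listed in Remark~\ref{examples}. The result has limits. The case in which $m$ and $\kappa$ are both constant is not covered, and $m$ may not depend on $u$. Also, the kinetics \eqref{4} is local, so the interfacial term $\Delta\chi$ of \cite{BCL} is absent.

The proof rests on the two Riemann invariants of the diffusion matrix. Their use to build invariant regions goes back to Chueh, Conley and Smoller \cite{CCS}; see also K\"ufner \cite{Kuefner}. The variables of \cite{LLT} are of this kind. The new point is that, when $c_s>0$, both families of level curves reach the vacuum line $u=0$ at positive temperatures and enclose a compact set. For regularity we follow the idea of Wiegner \cite{Wiegner} and of Le and Nguyen \cite{LN}, in which a scalar subsolution is used to verify the smallness condition of the partial regularity theory \cite{GS}. In our problem the two eigenvalues coincide at a point of the vacuum line, and the subsolution degenerates on a half-line issuing from it. We deal with this by showing that a blow-up limit is either constant or free of gas. In the second case it solves a scalar heat equation.

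The results are stated in Section~\ref{mainres}. Section~\ref{structure} contains the local solution and the Riemann invariants, and Section~\ref{apriori} the a priori estimates. In Section~\ref{limit} we pass to the limit at small scales and complete the existence proof. The complementary results are proved in Section~\ref{complement}.

\section{Main result}
\label{mainres}

We assume that
\begin{equation}
c_s>0,\quad\ell\ge0,\quad1\le c_v\le3,\quad m,\kappa\in C^\infty(0,\infty)\ \hbox{ are positive}.\label{hyp1}
\end{equation}
The range of $c_v$ includes monatomic gases ($c_v=3/2$) and hydrogen ($c_v=5/2$). The Lewis number
$$L(\theta):=\frac{\kappa(\theta)}{c_s\,\theta\,m(\theta)}$$
is required to satisfy
\begin{eqnarray}
&L\ \hbox{ is nondecreasing},\qquad\inf L<\tfrac12,\qquad\sup L>\tfrac94,&\label{hyp2}\\
&\theta L'(\theta)\ge\tfrac54L(\theta)\quad\hbox{whenever}\quad\tfrac12\le L(\theta)\le\tfrac94.&\label{hyp3}
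\end{eqnarray}
The rate $f$ is locally Lipschitz continuous on $[0,\infty)\times(0,\infty)\times[0,1]$ and, for some $c_f>0$,
\begin{eqnarray}
&f(u,\theta,0)\ge0\ge f(u,\theta,1),\qquad f(0,\theta,\chi)\le0,&\label{hyp4}\\
&f\ge-c_f\min\{1,\theta\},\qquad f\le c_f(1+u)(1+\log\theta)\ \hbox{ if }\theta\ge1.&\label{hyp5}
\end{eqnarray}
These conditions hold for \eqref{kin}, with either expression of $p_{eq}$, and for $f\equiv0$. Finally we fix $\alpha\in(0,1)$ and take
\begin{equation}
\begin{split}
&u_0,\theta_0\in C^{2+\alpha}(\Ob),\quad u_0,\theta_0>0\ \hbox{ in }\Ob,\quad\partial_nu_0=\partial_n\theta_0=0\ \hbox{ on }\Gamma,\\
&\chi_0\in C^\alpha(\Ob),\quad0\le\chi_0\le1.
\end{split}\label{hyp6}
\end{equation}

\begin{definition}
\label{solution}
Let $0<T^*\le\infty$. A triple $(u,\theta,\chi)$ is a classical solution on $[0,T^*)$ if
$$u,\theta\in C^{2+\alpha,1+\alpha/2}(\Ob\times[0,T]),\qquad\chi,\partial_t\chi\in C^{\alpha,\alpha/2}(\Ob\times[0,T])$$
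for every $T<T^*$, if $u>0$, $\theta>0$, $0\le\chi\le1$, and if \eqref{1}--\eqref{6} hold pointwise.
\end{definition}

\begin{theorem}
\label{existence}
Let $N\ge1$ and assume \eqref{hyp1}--\eqref{hyp6}. Then problem \eqref{1}--\eqref{6} has a unique classical solution on $[0,\infty)$.
\end{theorem}

\begin{remark}
\label{examples}
\rm Conditions \eqref{hyp2}--\eqref{hyp3} hold in the following cases.
\begin{enumerate}
\item[(i)] $m$ is constant and $\kappa=\kappa_1\theta^n$ with $n\ge9/4$.
\item[(ii)] The gas diffusivity $d=\theta m$ is constant and $\kappa=\kappa_0+\kappa_1\theta^3$ with $\kappa_1>0$ and $0\le\kappa_0\le c_sd/4$. This is conduction with a radiative contribution, in a bed where gas spreads faster than heat at low temperature.
\item[(iii)] $d=\theta m$ is constant and $\kappa$ equals a constant larger than $9c_sd/4$ for $\theta\ge\theta_c$, where $\theta_c>0$ is arbitrarily small. Below $\theta_c$, the function $\kappa$ is nondecreasing and is proportional to $\theta^3$ as long as $\kappa\le9c_sd/4$. Here the diffusivity and the conductivity are constant except near absolute zero.
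\end{enumerate}
\end{remark}

The next theorem describes the large time behaviour. We assume that the reaction increases the entropy and that it takes place only in a compact, arbitrarily large, range of temperatures. An example is \eqref{kin}--\eqref{peq} multiplied by a cut-off function of $\theta$.

\begin{theorem}
\label{longtime}
In addition to \eqref{hyp1}--\eqref{hyp6}, assume that $(p-p_{eq}(\theta))f\ge0$, with $p_{eq}$ given by \eqref{peq}, and that $f=0$ for $\theta$ outside some compact interval $I\subset(0,\infty)$. Then there are constants $u_\infty\ge0$ and $\theta_\infty>0$ such that
$$u(t)\to u_\infty,\qquad\theta(t)\to\theta_\infty\qquad\hbox{uniformly in $\Ob$ as }t\to\infty.$$
Moreover, $\chi(t)\to1$ uniformly if $f(u_\infty,\theta_\infty,\cdot)>0$ on $[0,1)$, and $\chi(t)\to0$ uniformly if $f(u_\infty,\theta_\infty,\cdot)<0$ on $(0,1]$.
\end{theorem}

For a constant and small Lewis number, \eqref{hyp2} fails, and we obtain a continuation criterion instead.

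\begin{corollary}
\label{criterion}
Assume \eqref{hyp1} and \eqref{hyp4}--\eqref{hyp6}, and let $L$ be a constant smaller than $1/2$. If the maximal classical solution has a finite existence time $T^*$, then $\theta$ is unbounded above on $\Omega\times(0,T^*)$.
\end{corollary}

\section{Local solution and structure of the problem}
\label{structure}

We use the notation
$$w=(u,e),\quad s=\log\theta,\quad c=c_s+c_vu,\quad d(s)=\theta m(\theta),\quad k(s)=\kappa(\theta),$$
and put $j=m\nabla p=d(\nabla u+u\nabla s)$. A function of the state is regarded as a function of $w$ or of $(s,u)$, as convenient. Equations \eqref{1}--\eqref{2} and \eqref{5} take the form
\begin{equation}
\partial_tw=\dive\big(\bA(w)\nabla w\big)+(-f,\ell f),\qquad\partial_nw=0.\label{sys}
\end{equation}
The rows of $\bA(w)\nabla w$ are $j$ and $\theta(k\nabla s+c_pj)$, and the $2\times2$ matrix $\bA$ is smooth on $\{c>0,\ e>0\}$. Equivalently,
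\begin{equation}
\begin{split}
\partial_tu&=\dive j-f,\\
c\,\partial_ts&=\dive j+c_p\,j\cdot\nabla s+k\Delta s+(k'+k)|\nabla s|^2+(c_v+\ell/\theta)f.
\end{split}\label{us}
\end{equation}
We shall work in the compact convex sets
\begin{equation}
\cK=\{(u,e):\ 0\le u\le M,\ \ \theta_1c\le e\le\theta_2c\},\qquad0<\theta_1<\theta_2.\label{K}
\end{equation}
They contain vacuum states, where the physical entropy is singular. As in \cite{BRZ}, we therefore modify the entropy near $u=0$.

\begin{lemma}
\label{entropy}
For every set \eqref{K} there are a function $H$, smooth near $\cK$, and $c_0>0$ such that
\begin{equation}
\xi\cdot H''(w)\xi\ge c_0|\xi|^2,\qquad\xi\cdot H''(w)\bA(w)\xi\ge c_0|\xi|^2\qquad\hbox{for all }w\in\cK,\ \xi\in\RR^2.\label{coerc}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps=\min_\cK k/d$ and $H=(u+\eps)\log(u+\eps)-cs$. In the variables $(u,e)$ we have $H_e=-1/\theta$ and $H_u=\log(u+\eps)-c_vs+c_p$. For $\xi=(\xi_u,\xi_e)$ let $\xi_s=\xi_e/e-c_v\xi_u/c$ be the corresponding increment of $s$. Then
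\begin{equation}
\xi\cdot H''\xi=\frac{\xi_u^2}{u+\eps}+c\,\xi_s^2\label{hess}
\end{equation}
and
\begin{align*}
\xi\cdot H''\bA\xi&=d\Big(\frac{\xi_u}{u+\eps}+\xi_s\Big)(\xi_u+u\xi_s)+k\xi_s^2\\
&=\frac d{u+\eps}\Big(\xi_u+\Big(u+\frac\eps2\Big)\xi_s\Big)^2+\Big(k-\frac{d\eps^2}{4(u+\eps)}\Big)\xi_s^2 .
\end{align*}
The last coefficient is at least $3k/4$, so both forms are positive definite on $\cK$.
\end{proof}

By \eqref{coerc}, the eigenvalues of $\bA(w)$ have positive real parts. Let $\mathbb B$ be any continuous matrix function on $\Ob\times[0,T]$ with this property, and consider
$$\partial_tv-\mathbb B\Delta v=g,\qquad\partial_nv=0,\qquad v(0)=v_0,$$
where $\partial_nv_0=0$. This problem is parabolic and satisfies the complementing condition, because after freezing $\mathbb B$ and putting it in triangular form it reduces to two scalar Neumann problems. By \cite[Chap.~VII]{LSU} and \cite{DHP}, it is uniquely solvable and
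\begin{eqnarray}
&\|v\|_{W^{2,1}_q}\le C\big(\|g\|_{L^q}+\|v_0\|_{W^{2,q}}\big),\qquad N+2<q<\infty,&\label{Lq}\\
&\|v\|_{C^{2+\alpha,1+\alpha/2}}\le C\big(\|g\|_{C^{\alpha,\alpha/2}}+\|v_0\|_{C^{2+\alpha}}\big),&\label{Sch}
\end{eqnarray}
the second estimate requiring $\mathbb B\in C^{\alpha,\alpha/2}$. The same constants serve on all shorter time intervals. We apply this to \eqref{sys}, written as
\begin{equation}
\partial_tw-\bA(w)\Delta w=\sum_i\big(\bA'(w)\partial_iw\big)\partial_iw+(-f,\ell f).\label{nondiv}
\end{equation}

\begin{proposition}
\label{local}
Under \eqref{hyp1}, \eqref{hyp4} and \eqref{hyp6} there is a unique classical solution on a maximal interval $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $w_0$ be the initial value of $w$. Consider the functions $\tilde w$ with $\tilde w(0)=w_0$ and $\|\tilde w-w_0\|\le\delta$ in $C^{1+\alpha,(1+\alpha)/2}(\Ob\times[0,T])$. We take $T\le1$, and $\delta$ so small that both components stay uniformly positive. Given $\tilde w$, solve \eqref{4}. By \eqref{hyp4} and Gronwall's lemma, $\chi$ takes values in $[0,1]$ and is bounded in $C^{\alpha,\alpha/2}$. Now solve \eqref{nondiv} with $\tilde w$ in the coefficient and on the right-hand side. By \eqref{Sch}, the solution $w$ is bounded in $C^{2+\alpha,1+\alpha/2}$ independently of $T$, so by interpolation $\|w-w_0\|\le\delta$ for small $T$. The map $\tilde w\mapsto w$ is continuous and compact, and Schauder's theorem gives a fixed point.

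The difference $v=w_1-w_2$ of two solutions satisfies
$$|\partial_tv-\bA(w_1)\Delta v|\le C(|v|+|\nabla v|+|\chi_1-\chi_2|).$$
Testing by $H''(w_1)v$ and using \eqref{coerc} and \eqref{4}, we find that $X=\int_\Omega(v\cdot H''(w_1)v+|\chi_1-\chi_2|^2)\,dx$ satisfies $X'\le CX$. Hence the solution is unique.
\end{proof}

We turn to the eigendirections of the diffusion matrix, assuming \eqref{hyp2}--\eqref{hyp3} from now on. Put
$$a=\frac{c_sd}k=\frac1L,\qquad\zeta=\frac{du}k,\qquad\nu=-\frac{a'(s)}{a(s)}=\frac{\theta L'}L\ge0 .$$
Fix $s_\flat<s_*<s_\sharp$ with $a(s_\flat)=2$, $a(s_*)=1$, $a(s_\sharp)\le4/9$ and $s_\sharp\ge0$. For $u\ge0$ the polynomial
\begin{equation}
\Pi(\sigma)=\sigma(1+\sigma-a)-\zeta(1+c_p\sigma)\label{Pi}
\end{equation}
satisfies $\Pi(-1)>0\ge\Pi(0)$. It therefore has roots $-1<\sigma_-\le0\le\sigma_+$, which coincide only at $(s,u)=(s_*,0)$. We introduce the sets of states
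$$\cZ=\{u=0,\ s\ge s_*\},\qquad\cO=\{u\ge0\}\setminus\cZ,\qquad\cP=\{u\ge0,\ s\ge s_\sharp\}.$$
On $\cO$ the root $\sigma_+$ is smooth and positive. On $\cP$ the root $\sigma_-$ is smooth and
\begin{equation}
-1<\sigma_-\le-1/c_p,\label{sminus}
\end{equation}
because $\Pi(-1/c_p)=(a-c_v/c_p)/c_p$ and $a\le4/9<c_v/c_p$.

In what follows $\sigma$ stands for $\sigma_+$ on $\cO$ or for $\sigma_-$ on $\cP$. We set
$$\beta=\frac{c\,\sigma}{1+\sigma},\qquad\dot\sigma=\partial_s\sigma+\beta\,\partial_u\sigma,\qquad\Xi=\sigma(1+c_p\sigma)-\dot\sigma .$$
The equation $\Pi(\sigma)=0$ is equivalent to
\begin{equation}
d(\beta+u)=k\sigma,\label{eigen}
\end{equation}
which says that $du/ds=\beta$ is an eigendirection of the principal part of \eqref{us}. The sign of $\Xi$ decides whether the associated maximum principle holds.

\begin{lemma}
\label{sign}
We have $\Xi_+>0$ on $\cO$ and $\Xi_-\ge0$ on $\cP$.
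\end{lemma}

\begin{proof}
The product of the roots is $-\zeta$, so $D:=\Pi'(\sigma)=\sigma+\zeta/\sigma$ and $\sigma/D>0$. Since $\partial_sa=-\nu a$ and $\partial_s\zeta=-\nu\zeta$, differentiating $\Pi(\sigma)=0$ gives
\begin{equation}
D\,\partial_s\sigma=-\nu\sigma(1+\sigma),\qquad D\,\partial_u\sigma=(1+c_p\sigma)\,d/k.\label{dsigma}
\end{equation}
By \eqref{eigen} we have $\beta d/k=\sigma-\zeta$, and by \eqref{Pi} we have $(1+c_p\sigma)(\sigma-\zeta)=\sigma(a+c_v\sigma)$. Hence
\begin{equation}
\dot\sigma=\frac\sigma D\big(a+c_v\sigma-\nu(1+\sigma)\big).\label{dot}
\end{equation}
On $\cP$, \eqref{sminus} gives $a+c_v\sigma_-\le0$ and $\sigma_-(1+c_p\sigma_-)\ge0$. Thus $\dot\sigma_-\le0$ and $\Xi_-\ge0$.

Let now $\sigma=\sigma_+$. From $D(1+c_p\sigma)=\sigma(1+c_p\sigma)+1+\sigma-a$ and \eqref{dot} we get $\Xi=(\sigma/D)\mathcal N$, where
$$\mathcal N=c_p(\sigma^2-\sigma)+3\sigma+1-2a+\nu(1+\sigma).$$
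By \eqref{Pi} we also have $a\le1+\sigma$, whence
$$\mathcal N\ge(\sigma-1)(1+c_p\sigma)+\nu(1+\sigma).$$
This is positive if $\sigma>1$. If $\sigma\le1$, then $a\le2$ and $c_p(\sigma^2-\sigma)\ge4(\sigma^2-\sigma)$. In the case $a\ge4/9$, \eqref{hyp3} gives $\nu\ge5/4$, so
$$\mathcal N\ge4\sigma^2-\tfrac74\sigma+\tfrac14>0.$$
In the case $a<4/9$, the definition of $\mathcal N$ gives $\mathcal N\ge4\sigma^2-\sigma+\frac19>0$.
\end{proof}

We label each integral curve of the two direction fields by the point at which it meets the vacuum line. It is convenient to replace $u$ by $z=\log(c/c_s)\ge0$.

\begin{lemma}
\label{invariants}
There are smooth functions $R$ on $\cO$ and $S$ on $\cP$, with $R_z>0$ and $S_z>0$, which are constant along the curves $du/ds=\beta_+$ and $du/ds=\beta_-$ respectively, and have the following properties.
\begin{enumerate}
\item[(i)] $R>-s_*$ and $0\le z\le c_v(s+R)$. Where $R\ge-s_\flat$, we have $R_z\le2/c_v$ and $-2\le R_s<0$.
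\item[(ii)] For every $\eta>0$, the set $\{R\ge-s_*+\eta\}\subset\cO$ is closed in $\{u\ge0\}$.
\item[(iii)] $s\le S\le s+z$, $0<S_s\le1$ and $S_z\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves of the first family solve
$$\frac{dz}{ds}=F_+(s,z):=\frac{c_v\sigma_+}{1+\sigma_+}.$$
On $\cO$ we have $0<F_+<c_v$ and, by \eqref{dsigma}, $\partial_zF_+>0$. Moreover $F_+(s,0)=c_v(1-1/a(s))$ for $s<s_*$. For $\tau<s_*$ let $Y(\cdot\,;\tau)$ be the solution on $[\tau,\infty)$ with $Y(\tau;\tau)=0$. Then
\begin{equation}
\partial_\tau Y(s;\tau)=-F_+(\tau,0)\exp\Big(\int_\tau^s\partial_zF_+\,ds'\Big)\le-F_+(\tau,0)<0.\label{dY}
\end{equation}
We claim that these curves cover $\cO$. Fix $s$. Since $F_+\ge c_v/2$ to the left of $s_\flat$, we have
\begin{equation}
Y(s;\tau)\to\infty\quad\hbox{as }\tau\to-\infty.\label{Yinf}
\end{equation}
If $s<s_*$, then $Y(s;s)=0$. If $s\ge s_*$, we use Lemma~\ref{sign}. Along each curve the quantity $y=\sigma_+/(1+c_p\sigma_+)$ satisfies $\dot y<y$, and $\sigma_+=a(\tau)-1$ at the initial point. Hence $y\le(a(\tau)-1)\exp(s-\tau)$, which tends to $0$ as $\tau\uparrow s_*$. It follows that $\sigma_+\to0$ and $\zeta=y(1+\sigma_+-a)\to0$, that is, $Y(s;\tau)\to0$. This proves the claim.

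Define $R(s,z)=-\tau$ if $z=Y(s;\tau)$. By \eqref{dY} and the implicit function theorem, $R$ is smooth, $0<R_z\le1/F_+(\tau,0)$ and $R_s=-F_+R_z$. Together with $Y\le c_v(s-\tau)$, this gives (i). The set in (ii) is
$$\{s\le s_*-\eta\}\cup\{s\ge s_*-\eta,\ z\ge Y(s;s_*-\eta)\},$$
which is closed.

The curves of the second family solve
$$\frac{ds}{dz}=F_-(s,z):=\frac{1+\sigma_-}{c_v\sigma_-}.$$
On $\cP$ we have $-1\le F_-<0$ by \eqref{sminus}, and $\partial_sF_-\ge0$ by \eqref{dsigma}. The curve through a point of $\cP$, followed in the direction of decreasing $z$, stays in $\cP$ and reaches $z=0$ at an abscissa $S\in[s,s+z]$. Finally $S_s=\exp(-\int_0^z\partial_sF_-\,dz')$ and $S_z=-F_-S_s$, which gives (iii).
\end{proof}

\begin{lemma}
\label{equation}
Let $P=R$ and $\sigma=\sigma_+$, or $P=S$ and $\sigma=\sigma_-$. Wherever a classical solution lies in the domain of $P$,
\begin{equation}
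\partial_tP=\dive(\lambda\nabla P)-\frac{kP_u\,\Xi}{1+\sigma}|\nabla s|^2+\nabla P\cdot(b_1\nabla s+b_2\nabla P)+\rho_Pf.\label{eqP}
\end{equation}
Here $b_1,b_2$ are continuous functions of the state on that domain, and
$$\lambda=\frac d{1+\sigma}>0,\qquad\rho_P=\frac{(c_v+\ell/\theta)P_s-c_vP_z}c .$$
\end{lemma}

\begin{proof}
Since $P_s=-\beta P_u$, we have $\partial_tP=P_u(\partial_tu-\beta\partial_ts)$. The contribution of $f$ in \eqref{us} is then $\rho_Pf$, and the other terms give
\begin{equation}
\frac{1+\sigma}{P_u}\,(\partial_tP-\rho_Pf)=\dive j-\sigma\big(c_p\,j\cdot\nabla s+k\Delta s+(k'+k)|\nabla s|^2\big).\label{comb}
\end{equation}
From $\nabla u=\beta\nabla s+\nabla P/P_u$ and \eqref{eigen} we obtain
$$j=k\sigma\nabla s+\frac d{P_u}\nabla P,\qquad\nabla\sigma=\dot\sigma\nabla s+\frac{\partial_u\sigma}{P_u}\nabla P.$$
Therefore
$$\dive j=k\sigma\Delta s+(k'\sigma+k\dot\sigma)|\nabla s|^2+\frac{k\,\partial_u\sigma}{P_u}\nabla P\cdot\nabla s+\dive\Big(\frac d{P_u}\nabla P\Big).$$
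In \eqref{comb} the terms in $\Delta s$ and $k'$ cancel, and the coefficient of $|\nabla s|^2$ is $-k\Xi$. Apart from $d\Delta P/P_u$, every remaining term is a multiple of $\nabla P\cdot\nabla s$ or of $|\nabla P|^2$.
\end{proof}

\section{A priori estimates}
\label{apriori}

Let $(u,\theta,\chi)$ be the maximal solution and fix a finite $T\le T^*$. All estimates in this section hold on $\Ob\times[0,T)$.

We shall use the following observation. Let a $C^2$ function with zero normal derivative have a local maximum relative to $\Ob$ at a point of $\Gamma$. Then its gradient vanishes there. By Taylor's formula its Hessian is nonpositive in all inward directions, and hence in all directions. So boundary maxima can be treated like interior ones.

\step{First a priori estimate.}
Since $u>0$, the solution lies in $\cO$. Choose
$$R_0>\max\{-s_\flat,\ \max R(w_0)\},\qquad c_1>2c_f(c_p+\ell)/c_s .$$
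We claim that
\begin{equation}
R(w)<\overline R(t):=R_0+c_1t.\label{est1}
\end{equation}
Otherwise equality holds for the first time at some point with $t>0$. There $\nabla R=0$, $\Delta R\le0$ and $\partial_tR\ge c_1$. By \eqref{eqP} and Lemma~\ref{sign}, $c_1\le\rho_Rf$. On the other hand, Lemma~\ref{invariants}(i) gives $-2(c_p+\ell/\theta)/c_s\le\rho_R<0$. By \eqref{hyp5}, it follows that $\rho_Rf\le2c_f(c_p+\ell)/c_s<c_1$, a contradiction. From \eqref{est1} and Lemma~\ref{invariants}(i) we conclude that
\begin{equation}
s\ge-\overline R(T),\qquad z\le c_v\big(s+\overline R(T)\big).\label{est1bis}
\end{equation}

\step{Second a priori estimate.}
On $\cP$ we have $\theta\ge1$. Hence Lemma~\ref{invariants}(iii) and \eqref{hyp5} give a constant $c_2$, depending only on $c_s,c_v,\ell,c_f$, such that
$$\rho_Sf\le\frac{c_v+\ell}c\,f^++\frac{c_v}{c_s}\,f^-\le c_2(1+s)\le c_2(1+S).$$
Choose $c_3>c_2$, and choose $S_0$ larger than $c_ps_\sharp+c_v\overline R(T)$ and than the maximum of $s+z$ at $t=0$. Define $\overline S$ by $1+\overline S(t)=(1+S_0)\exp(c_3t)$. We claim that
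\begin{equation}
S(w)<\overline S(t)\quad\hbox{wherever }s\ge s_\sharp.\label{est2}
\end{equation}
The set on which $s\ge s_\sharp$ and $S\ge\overline S$ is closed and does not meet $t=0$. If it is not empty, take a point of it with least $t$. At that point $s>s_\sharp$, because $s=s_\sharp$ and \eqref{est1bis} would imply
$$S\le s_\sharp+z\le c_ps_\sharp+c_v\overline R(T)<S_0 .$$
So $S(w)$ is defined nearby, and at the point we have $S=\overline S$, $\nabla S=0$, $\Delta S\le0$ and $\partial_tS\ge c_3(1+S)$. This contradicts \eqref{eqP} and Lemma~\ref{sign}.

By \eqref{est2}, $s\le\max\{s_\sharp,\overline S(T)\}$. In view of \eqref{est1bis}, there is a set $\cK$ of the form \eqref{K} such that
\begin{equation}
w(x,t)\in\cK\quad\hbox{for all }(x,t)\in\Ob\times[0,T).\label{inK}
\end{equation}
From here up to and including Lemma~\ref{small}, constants depend on $T$ and on the initial data only through $\cK$.

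\step{Third a priori estimate.}
We now use the strict inequality $\Xi_+>0$. For $\eta\in(0,1)$ the set $\cK_\eta=\cK\cap\{R\ge-s_*+\eta\}$ is a compact subset of $\cO$, by Lemma~\ref{invariants}(ii). On it, $\Xi_+$ and $R_u$ have positive lower bounds, and $b_1,b_2,\rho_Rf$ are bounded. Furthermore $|\nabla w|^2\le C_\eta(|\nabla s|^2+|\nabla R|^2)$ wherever $w\in\cK_\eta$. For $K>0$ put
$$\Phi(R)=\exp(KR)\big((R+s_*-\eta)^+\big)^3,\qquad\hbox{so that}\quad\Phi''\ge K\Phi'\ge0 .$$
Let $\varphi_\eta=\Phi(R)$ on $\cO$ and $\varphi_\eta=0$ on $\cZ$. This function of the state vanishes near $\cZ$ and belongs to $C^2(\cK)$. From now on $\lambda=d/(1+\sigma_+)$, which is continuous and positive on all of $\cK$. By \eqref{eqP} and Young's inequality,
$$\partial_t\varphi_\eta(w)-\dive\big(\lambda\nabla\varphi_\eta(w)\big)\le\Phi'(R)\big(-c_\eta|\nabla s|^2+(C_\eta-K\lambda)|\nabla R|^2+C_\eta\big),$$
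with positive constants independent of $K$. Fixing $K=K(\eta)$ large, we obtain
\begin{equation}
\partial_t\varphi_\eta(w)-\dive\big(\lambda\nabla\varphi_\eta(w)\big)+\omega_\eta(w)|\nabla w|^2\le C_\eta,\label{est3}
\end{equation}
where $\omega_\eta$ is a positive multiple of $\Phi'(R)$, extended by zero to $\cZ$. Thus $\omega_\eta$ is continuous, $|\varphi_\eta'|\le C_\eta\omega_\eta$, and
\begin{equation}
\omega_\eta>0\ \hbox{ wherever }\varphi_\eta>0,\qquad\bigcap_{0<\eta<1}\{\varphi_\eta=0\}=\cZ.\label{zero}
\end{equation}

\step{Fourth a priori estimate.}
This estimate is local, and we first remove the boundary. Near $\Gamma$ we use coordinates $(y',y_N)$, where $y'$ locates the nearest point of $\Gamma$ and $y_N$ is the distance to $\Gamma$. The Euclidean metric has no mixed terms in these coordinates. We extend the metric, $w$ and $\chi$ evenly in $y_N$. The extended metric is Lipschitz continuous and, since $\partial_nw=0$, \eqref{sys} and \eqref{est3} hold weakly across $y_N=0$.

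In this way $\Ob$ is covered by finitely many charts, and each point of $\Ob$ is the centre of a coordinate ball of fixed radius $\varrho_0\le1$. In a chart, $\dive(b\nabla v)$ becomes $\dive(bG\nabla v)+b\,\mathbf h\cdot\nabla v$. Here $\mathbf h$ is bounded, and $G=G(y)$ is symmetric and Lipschitz continuous with eigenvalues in a fixed interval $[\Lambda^{-1},\Lambda]$. In \eqref{est3} the term containing $\mathbf h$ is bounded by $C_\eta\omega_\eta|\nabla w|$. We absorb it by Young's inequality, replacing $\omega_\eta$ by a smaller multiple.

Let $Q_r=B_r\times(-r^2,0)$, and write $v^r(y,t)=v(ry,r^2t)$ for any function $v$. For $\delta\in[0,1]$ we denote by $\cS_\delta$ the class of functions $v:Q_1\to\cK$ with $\nabla v\in L^2(Q_1)$ which satisfy, in the sense of distributions,
\begin{eqnarray}
&\partial_tv=\dive\big(\bA(v)G\nabla v\big)+g,\qquad|g|\le\delta(1+|\nabla v|),&\label{S1}\\
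&\partial_t\varphi_\eta(v)-\dive\big(\lambda(v)G\nabla\varphi_\eta(v)\big)+\omega_\eta(v)|\nabla v|^2\le C_\eta\delta\quad\hbox{for all }\eta\in(0,1).&\label{S2}
\end{eqnarray}
Here $G(y)$ is some symmetric matrix, acting on the space index, with eigenvalues in $[\Lambda^{-1},\Lambda]$ and Lipschitz constant at most $\delta$. If $v\in\cS_\delta$ and $r\le1$, then $v^r\in\cS_{r\delta}$. Moreover there is $C_*\ge1$ such that, after moving any point $(x_0,t_0)\in\Ob\times(0,T)$ to the origin,
\begin{equation}
w^\varrho\in\cS_{C_*\varrho}\qquad\hbox{for }\ \varrho\le\min\{\varrho_0,\sqrt{t_0},1/C_*\}.\label{inS}
\end{equation}

Let $v\in\cS_\delta$ and let $W\in\cK$ be a constant. We test \eqref{S1} by $\psi^2(H'(v)-H'(W))$, where $\psi$ equals $1$ on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. The chain rule in time is justified by mollification, since $\cK$ is convex. By \eqref{coerc}, the function $H(v)-H(W)-H'(W)\cdot(v-W)$ is comparable to $|v-W|^2$, and the principal term is at least $c_0\Lambda^{-1}\psi^2|\nabla v|^2$. Young's inequality then gives
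\begin{equation}
\iint_{Q_{1/2}}|\nabla v|^2\le C\Big(\iint_{Q_1}|v-W|^2+\delta^2\Big).\label{est4}
\end{equation}

\section{Passage to the limit at small scales}
\label{limit}

In this section we prove that $w$ is H\"older continuous up to time $T$, and deduce Theorem~\ref{existence}. Let $(v)_r$ be the mean of $v$ over $Q_r$, and set
$$E(v,r)=\Big(\frac1{|Q_r|}\iint_{Q_r}|v-(v)_r|^2\Big)^{1/2}.$$

We begin with a compactness property. Let $v_n\in\cS_{\delta_n}$ with $\delta_n\to0$. By \eqref{est4} and \eqref{S1}, $v_n$ is bounded in $L^2(-1/4,0;H^1(B_{1/2}))$ and $\partial_tv_n$ is bounded in $L^2(-1/4,0;H^{-1}(B_{1/2}))$. By the Aubin--Lions lemma \cite{Simon}, a subsequence satisfies
\begin{equation}
v_n\to v\ \hbox{ in $L^2(Q_{1/2})$ and a.e.},\qquad\nabla v_n\to\nabla v\ \hbox{ weakly in }L^2(Q_{1/2}),\label{conv}
\end{equation}
and the matrices $G_n$ converge uniformly to a constant matrix. The limit satisfies \eqref{S1}--\eqref{S2} in $Q_{1/2}$ with $\delta=0$. For the quadratic term in \eqref{S2}, this follows from the weak convergence of $\omega_\eta(v_n)^{1/2}\nabla v_n$ and lower semicontinuity.

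The first lemma is the usual decay statement of partial regularity theory (cf.~\cite{GS,BRZ}).

\begin{lemma}
\label{decay}
There are $\vartheta\in(0,1/4)$ and $\eps_0>0$ such that every $v\in\cS_\delta$ with $E(v,1)+\sqrt\delta\le\eps_0$ satisfies
$$E(v,\vartheta)+\sqrt{\vartheta\delta}\le\tfrac12\big(E(v,1)+\sqrt\delta\big).$$
\end{lemma}

\begin{proof}
Consider first a weak solution $V$ of
\begin{equation}
\partial_tV=\dive\big(\bA(W)G\nabla V\big)\quad\hbox{in }Q_{1/2},\qquad\|V\|_{L^2(Q_{1/2})}^2\le|Q_1|,\label{frozen}
\end{equation}
with constant $W\in\cK$ and constant $G$. The symmetrizer $H''(W)$ gives a local energy inequality for $V$ and for its difference quotients of every order. Hence all derivatives of $V$ are bounded in $Q_{1/4}$, and $E(V,r)\le C_0r$ for $r\le1/4$, uniformly in $W$ and $G$. Fix $\vartheta$ with $C_0\vartheta+\sqrt\vartheta<1/2$.

If no $\eps_0$ exists, there are $v_n\in\cS_{\delta_n}$ which violate the conclusion, with $0<\eps_n:=E(v_n,1)+\sqrt{\delta_n}\to0$. Put $W_n=(v_n)_1\in\cK$ and $V_n=(v_n-W_n)/\eps_n$. By \eqref{est4}, $\nabla V_n$ is bounded in $L^2(Q_{1/2})$. Moreover $|g_n|/\eps_n\le\sqrt{\delta_n}+\delta_n|\nabla V_n|$, which tends to zero in $L^2(Q_{1/2})$. Along a subsequence, $W_n\to W$, $v_n\to W$ a.e., and $V_n$ converges as in \eqref{conv} to a solution $V$ of \eqref{frozen}. Therefore
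$$\frac12\le\limsup_{n\to\infty}\frac{E(v_n,\vartheta)+\sqrt{\vartheta\delta_n}}{\eps_n}\le C_0\vartheta+\sqrt\vartheta,$$
a contradiction.
\end{proof}

The second lemma shows that the required smallness is always reached, at a scale which is bounded from below. We need two classical results \cite{Moser,Trudinger} on the scalar operator $\partial_t-\dive(B\nabla)$, where $B(y,t)$ is measurable, symmetric, bounded and uniformly elliptic. First, a bounded nonnegative weak supersolution $\psi$ in $Q_2$ satisfies the weak Harnack inequality
\begin{equation}
\iint_{B_1\times(-1,-2h^2)}\psi\le C_h\essinf_{Q_h}\psi\qquad\hbox{for }0<h<1/2,\label{harnack}
\end{equation}
where $C_h$ depends only on $h$, $N$ and the ellipticity bounds. Second, by the decay of oscillation, a bounded weak solution in $\RR^N\times(-\infty,0)$ is constant.

\begin{lemma}
\label{small}
For every $\eps>0$ there is $\delta_1\in(0,1/2)$ such that each $v\in\cS_{\delta_1}$ satisfies $E(v,r)\le\eps$ for some $r\in[\delta_1,1/2]$.
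\end{lemma}

\begin{proof}
Otherwise there are $v_n\in\cS_{1/n}$ with $E(v_n,r)>\eps$ for all $r\in[1/n,1/2]$. By \eqref{conv} we obtain a function $v$ which satisfies \eqref{S1}--\eqref{S2} in $Q_{1/2}$ with $\delta=0$ and constant $G$, and such that
$$E(v,r)\ge\eps\quad\hbox{for all }r\in(0,1/2].$$
We apply the same compactness property to the functions $v^r$ on larger and larger cylinders. A diagonal argument yields $r_i\to0$ such that $v^{r_i}\to v_\infty$ in $L^2(Q_\varrho)$ for every $\varrho>0$. The limit $v_\infty:\RR^N\times(-\infty,0)\to\cK$ satisfies \eqref{S1}--\eqref{S2} with $\delta=0$, and $E(v_\infty,1)\ge\eps$. We reach a contradiction by showing that $v_\infty$ is constant.

Fix $\eta$ and let $\mu(r)=\esssup_{Q_r}\varphi_\eta(v)$. This function is monotone, so it has a limit $\mu_\eta\ge0$ as $r\to0$. By \eqref{S2}, for $r\le1/4$ the function $\mu(2r)-\varphi_\eta(v^r)$ is a nonnegative supersolution in $Q_2$, with $B=\lambda(v^r)G$. Hence \eqref{harnack} gives
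$$\iint_{B_1\times(-1,-2h^2)}\big(\mu(2r)-\varphi_\eta(v^r)\big)\le C_h\big(\mu(2r)-\mu(hr)\big)\to0\quad\hbox{as }r\to0.$$
Since $h$ is arbitrary and $\varphi_\eta$ is bounded, $\varphi_\eta(v^r)\to\mu_\eta$ in $L^1(Q_1)$. Replacing $r$ by $\varrho r$ gives the same convergence on each $Q_\varrho$. Consequently
$$\varphi_\eta(v_\infty)=\mu_\eta\quad\hbox{a.e. in }\RR^N\times(-\infty,0).$$

Suppose that $\mu_\eta>0$ for some $\eta$. Then \eqref{S2} reduces to $\omega_\eta(v_\infty)|\nabla v_\infty|^2\le0$, and $\omega_\eta(v_\infty)>0$ a.e.\ by \eqref{zero}. So $\nabla v_\infty=0$, and \eqref{S1} shows that $v_\infty$ is constant.

Suppose instead that $\mu_\eta=0$ for all $\eta$. Letting $\eta\to0$ along a sequence, we see that $v_\infty\in\cZ$ a.e. Thus $v_\infty=(0,\tilde e)$. The flux $j=d(\nabla u+u\nabla s)$ then vanishes, and the second equation of \eqref{S1} becomes
$$\partial_t\tilde e=\dive\big(c_s^{-1}\kappa(\tilde e/c_s)\,G\nabla\tilde e\big).$$
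Since $c_s\theta_1\le\tilde e\le c_s\theta_2$, this scalar equation is uniformly parabolic, and $\tilde e$ is constant.
\end{proof}

\begin{proposition}
\label{holder}
There is $\alpha_0\in(0,1)$ such that $w\in C^{\alpha_0,\alpha_0/2}(\Ob\times[0,T])$. For any fixed $t_1\in(0,T)$, the exponent and the norm depend on $T$ and on the solution only through $\cK$, $t_1$ and the $C^{2+\alpha,1+\alpha/2}$ norm of $w$ on $\Ob\times[0,t_1]$.
\end{proposition}

\begin{proof}
Take $\delta_1$ from Lemma~\ref{small} with $\eps=\eps_0/2$. Fix $\varrho\le\min\{\varrho_0,\sqrt{t_1/2}\}$ such that $\delta:=C_*\varrho\le\min\{\delta_1,\eps_0^2/4\}$. Move any point of $\Ob\times[t_1/2,T)$ to the origin. By \eqref{inS} and Lemma~\ref{small}, there is $r\in[\delta_1,1/2]$ such that $w^{\varrho r}\in\cS_{r\delta}$ satisfies the hypothesis of Lemma~\ref{decay}. Iterating that lemma gives $E(w,\vartheta^n\varrho r)\le2^{-n}\eps_0$ for all $n\ge0$. Hence
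$$E(w,r')\le C\,(r')^{\alpha_0}\quad\hbox{for }0<r'\le\delta_1\varrho,\qquad\alpha_0=\frac{\log2}{\log(1/\vartheta)},$$
uniformly in the chosen point. Summing over dyadic radii, the mean $(w)_{r'}$ differs from the value of $w$ at the origin by at most $C(r')^{\alpha_0}$. For two points at parabolic distance $r'$, the two cylinders of radius $r'$ lie in the cylinder of radius $3r'$ attached to the later point. Comparing the three means gives the H\"older estimate on $\Ob\times[t_1/2,T)$. On $[0,t_1]$ the solution is classical, and $w$ extends to $t=T$ by uniform continuity.
\end{proof}

\step{Proof of Theorem \ref{existence}.}
Suppose that $T^*<\infty$ and take $T=T^*$. By Proposition~\ref{holder}, $\bA(w)$ is continuous on $\Ob\times[0,T^*]$. Fix $q$ with $1-(N+2)/q\ge\alpha$. Applying \eqref{Lq} to \eqref{nondiv}, we obtain
\begin{equation}
\|w\|_{W^{2,1}_q(\Omega\times(0,t))}\le C\big(1+\|\nabla w\|_{L^{2q}(\Omega\times(0,t))}^2\big)\quad\hbox{for all }t<T^*,\label{boot}
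\end{equation}
with $C$ independent of $t$. Given $\eps>0$, the H\"older bound allows us to split $w(t)=w_1+w_2$, by extension and mollification, with $\|w_1\|_{L^\infty}\le\eps$ and $\|w_2\|_{C^2}\le C_\eps$. The Gagliardo--Nirenberg inequality $\|\nabla w_1\|_{L^{2q}}^2\le C\|w_1\|_{L^\infty}\|w_1\|_{W^{2,q}}$ then yields
$$\|\nabla w(t)\|_{L^{2q}(\Omega)}^2\le C\eps\|w(t)\|_{W^{2,q}(\Omega)}+C_\eps .$$
For small $\eps$, the right-hand side of \eqref{boot} is absorbed, and $w\in W^{2,1}_q(\Omega\times(0,T^*))$. By embedding, $w$ and $\nabla w$ belong to $C^{\alpha,\alpha/2}(\Ob\times[0,T^*])$. So does $\chi$, by \eqref{4} and Gronwall's lemma. Now \eqref{Sch} gives $w\in C^{2+\alpha,1+\alpha/2}(\Ob\times[0,T^*])$.

It remains to exclude a vacuum at time $T^*$. By \eqref{hyp4} and the Lipschitz continuity of $f$, we have $f\le Cu$ on $\cK\times[0,1]$. The first equation in \eqref{us} therefore gives
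$$\partial_tu-d\Delta u-(\nabla d+d\nabla s)\cdot\nabla u\ge\big(\dive(d\nabla s)-C\big)u\ge-C'u .$$
By the maximum principle, $u\ge\exp(-C't)\min u_0$. Hence the values of $(u,\theta,\chi)$ at $T^*$ satisfy \eqref{hyp6}, and Proposition~\ref{local} continues the solution beyond $T^*$. This contradicts maximality, so $T^*=\infty$. Uniqueness was shown in Proposition~\ref{local}.\QED

\section{Complementary results}
\label{complement}

\step{Proof of Theorem \ref{longtime}.}
We first show that $\cK$ can be taken independent of $T$. By \eqref{Yinf}, we may choose $R_0$ so large that $p>p_{eq}(\theta)$ whenever $R\ge R_0$ and $\theta\in I$. Then $f\ge0$, and so $\rho_Rf\le0$, wherever $R\ge R_0$. The first estimate thus holds with any $c_1>0$. Next we choose $s_\sharp$ so large that $f=0$ on $\cP$. The second estimate then holds with any $c_3>0$. Taking $c_1=c_3=1/T$, we obtain \eqref{inK} with one set $\cK$ for all $T$. By Proposition~\ref{holder}, $w$ is uniformly H\"older continuous on $\Ob\times[0,\infty)$.

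Let $\mathfrak h(w)=cs-u\log u$ be the physical entropy, and put
$$\mathcal E(t)=\int_\Omega\big(\mathfrak h(w)-(c_p+\log p_*)\chi\big)\,dx .$$
Since $\mathfrak h_e=1/\theta$ and $\mathfrak h_u=c_ps-\log p-c_p$, equations \eqref{sys} and \eqref{peq} give
$$\mathcal E'(t)=\int_\Omega\Big(\kappa|\nabla s|^2+\frac{m|\nabla p|^2}p+f\log\frac p{p_{eq}(\theta)}\Big)dx\ge c_4\int_\Omega|\nabla w|^2\,dx$$
with $c_4>0$. As $\mathcal E$ is bounded, it converges, and $\nabla w\in L^2(\Omega\times(0,\infty))$. Denote spatial means by a bar. By Poincar\'e's inequality, $\|w-\overline w\|_{L^2(\Omega)}^2$ is integrable in time. It is also uniformly continuous, so it tends to zero. The H\"older bound then shows that $w(t)-\overline w(t)\to0$ uniformly.

The conservation laws give $\overline w(t)=W(\overline\chi(t))$, where $W(y)=\overline w_0+(y-\overline\chi_0)(-1,\ell)$. Hence
$$\frac{\mathcal E(t)}{|\Omega|}-\Psi(\overline\chi(t))\to0,\qquad\Psi(y):=\mathfrak h(W(y))-(c_p+\log p_*)y .$$
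On the compact interval $\{y:W(y)\in\cK\}$, the function $\Psi$ is continuous, and it is strictly concave by \eqref{hess} with $\eps=0$. The limit points of $\overline\chi(t)$ form an interval on which $\Psi$ is constant. This interval must be a single point. Therefore $\overline\chi(t)$ converges, and $w(t)$ converges uniformly to a constant element of $\cK$.

Finally, let $f(u_\infty,\theta_\infty,\cdot)>0$ on $[0,1)$ and let $\eps\in(0,1)$. For large $t$, the rate $\partial_t\chi$ has a positive lower bound at all points where $\chi\le1-\eps$. Hence $\chi\ge1-\eps$ in $\Ob$ from some time on. The other case is symmetric.\QED

\step{Proof of Corollary \ref{criterion}.}
Suppose that $T^*<\infty$ and $\theta\le\theta_2$ on $\Omega\times(0,T^*)$. We modify $\kappa$ on $(\theta_2+1,\infty)$ so that the new Lewis number is smooth, nondecreasing, and proportional to $\theta^2$ wherever it is at least $1/2$. Conditions \eqref{hyp2}--\eqref{hyp3} then hold, and Theorem~\ref{existence} gives a global solution of the modified problem. By uniqueness it coincides with the original solution on $[0,T^*)$. Its temperature stays below $\theta_2+1$ for some time after $T^*$, so it extends the original solution. This contradicts maximality.\QED

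\end{document}
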